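\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Instanton exponent and two-loop formula for the ground quasienergy splitting in the kicked double-well system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground quasienergy splitting of the kicked quartic double well is determined in the semiclassical limit, with proofs. When the drive quantum $\hbar\nu$ exceeds the barrier height and $\nu$ is nonresonant, the splitting equals that of an explicit static double well up to a relative error $O(\hbar^2)$. This gives a closed two-loop formula with its finite-frequency correction. Under an explicit smallness condition on the kicks, the exponent of this formula stays exact for most parameters even when many quanta are needed to reach the barrier top. The coefficient $(1+18\ln2)/6$ in the earlier chaotic instanton formula has to be replaced by $4$.
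\end{abstract}

\maketitle

\section{Introduction}

A periodic force can change the rate of tunneling between symmetric wells by orders of magnitude. It can speed tunneling up through chaotic states \cite{Lin,Bohigas} or nonlinear resonances \cite{Brodier}, and it can stop it altogether \cite{Grossmann}. Such effects have been observed with cold atoms \cite{Steck,Kierig}. They are measured by the quasienergy splitting $\Delta\eta$ of the ground doublet. Since $\Delta\eta$ is exponentially small in $1/\hbar$, an approximation to it can be trusted only if the neglected terms are smaller still.

For a static double well the splitting is understood rigorously \cite{Harrell,HS,Simon}, and its loop corrections are known \cite{ZJ,WS}. For kicked systems the usual tool is an effective static Hamiltonian. It was used, for example, to show that time discretization can change tunneling amplitudes exponentially \cite{Khvalyuk}. Its construction for unbounded operators was recently justified in Ref.~\cite{Burgarth}, with errors that are powers of the period and so cannot resolve the splitting. The difficulty is a real one. In quantum maps, coupling to highly excited states can make the splitting far larger than that of the effective Hamiltonian \cite{Shudo14,Hanada}; see the review \cite{Shudo26}.

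Kuvshinov, Kuzmin and Piatrou \cite{KKP} treated the kicked quartic double well by the chaotic instanton approach of Ref.~\cite{KKS}. They averaged the action of nonperturbed trajectories over an energy range taken from the effective Hamiltonian. For kicks of strength $\epsilon$ and frequency $\nu$ they obtained $\Delta\eta=\Delta E_0e^{k\epsilon\nu}$, without an error estimate.

The aim of this paper is to compute the splitting of the same system with all resonant processes under control. Theorem~\ref{th:exp} gives the exact exponent, also for drive quanta far below the barrier height. Theorem~\ref{th:pref} gives the prefactor through two loops whenever the quantum exceeds that height. We know of no earlier proof of either statement.

Two ideas are borrowed. The first is Landau's rule that matrix elements between distant levels decay at a rate set by the singularities of the classical orbit in complex time \cite{LL}. Bachas proved exponential suppression of such transitions in the anharmonic oscillator \cite{Bachas}. Here we need, and prove, an operator bound with the sharp rate that is uniform across the separatrix. The second is the ``half-suppression'' property of the quartic double well, known from the study of multiparticle production \cite{Guida}.

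Section~\ref{sec:sys} collects the properties of the static well. The kicks are removed by an exact transformation in Section~\ref{sec:eff}. The Landau bound is proved in Section~\ref{sec:landau}. The doublet and its exponent are obtained in Section~\ref{sec:exp}, and the full formula in Section~\ref{sec:formula}. Section~\ref{sec:comp} compares it with Ref.~\cite{KKP}.

\section{Kicked double-well potential and nonperturbed trajectories}\label{sec:sys}

The Hamiltonian is
\begin{equation}
\frac{p^2}{2m}+a_0x^4-a_2x^2+\epsilon x^2\sum_n\delta(t-nT),\qquad \nu=\frac{2\pi}{T}.
\end{equation}
For $\epsilon T<6m$ we introduce a renormalized coefficient $a$, assumed positive, and its barrier height $B$:
\begin{equation}\label{a}
a=a_2-\frac{\epsilon/T}{1-\epsilon T/(6m)},\qquad B=\frac{a^2}{4a_0}.
\end{equation}
We measure length, energy and time in the units $\sqrt{a/2a_0}$, $2B$ and $\sqrt{m/a}$. Three independent parameters remain,
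\begin{equation}
h=\frac{2\hbar a_0}{\sqrt{ma^3}},\qquad \theta=T\sqrt{\frac am},\qquad \lambda=\frac{a_2-a}{a}.
\end{equation}
We also put $\Omega=2\pi h/\theta=\hbar\nu/2B$ and $\mu=|\lambda|\theta^2$. Up to a constant the Hamiltonian becomes
\begin{equation}\label{kicked}
H-\lambda x^2+\frac{\lambda\theta\,x^2}{1+\lambda\theta^2/6}\sum_n\delta(t-n\theta),
\qquad H=-\frac{h^2}{2}\partial_x^2+V,\qquad V=\frac{Y^2}{2},\qquad Y=x^2-1 .
\end{equation}
The barrier height is now $1/2$ and the instanton action is $S=4/3$. Let $U$ be the one-period evolution operator, starting midway between kicks. The constants $C,c>0$ and all terms $o(1)$ as $h\to0$ are independent of $\theta$ and $\lambda$.

Parity is conserved. In each parity sector let $\phi_n^\pm$ and $E_n^\pm$ be the normalized real eigenfunctions and the levels of $H$. We drop the sign when one sector is considered. Write $\phi=\phi_0$, chosen positive for $x>0$, and $\Delta E=E_0^--E_0^+$. We use the following standard facts \cite{HS,Simon}.
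\begin{enumerate}
\item[(i)] $E_0=h+O(h^2)$, $E_1-E_0\ge h$, and $\Delta E=e^{-(S+o(1))/h}$. There are $O(1/h)$ levels below any fixed energy, and $\|Y^2(1+H)^{-1}\|\le C$.
\item[(ii)] The harmonic approximation gives $\int_0^\infty\phi^+\phi^-dx\to1/2$ and $\|x\phi'\|\le Ch^{-1/2}$. It also gives $\phi(x_1)\ge ch^{-1/4}$, where $x_1\in(0,1)$ solves $V(x_1)=E_0$.
\item[(iii)] For bounded $E_n$ and $0\le x\le1$, Agmon's estimate reads
\begin{equation}\label{agmon}
|\phi_n(x)|+|h\phi_n'(x)|\le e^{-(d_{E_n}(x)-o(1))/h},\qquad d_E(x)=\int_x^1\sqrt{2(V-E)_+}\,dx' .
\end{equation}
Likewise, for a large fixed $x_2$, the products of $\phi_n$ and $h\phi_n'$ with $e^{4(|x|-x_2)_+/h}$ are bounded in $L^2$.
\end{enumerate}

A classical orbit of energy $E$ satisfies $\dot Y^2=4(Y+1)(2E-Y^2)$. It is a Jacobi function dn or cn, or a limit of these, and is analytic in the strip $|{\rm Im}\,t|<\tau(E)$, where
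\begin{equation}\label{tau}
\tau(E)=\int_{\sqrt{2E}}^\infty\frac{dY}{2\sqrt{(Y+1)(Y^2-2E)}} .
\end{equation}
This function is continuous for $E>0$, diverges logarithmically at $0$, and behaves as $E^{-1/4}$ at infinity. Hence the Landau exponent $L(E)=\int_0^E\tau\,dE'$ is finite, increasing and unbounded.

For $E<1/2$, the integrand of (\ref{tau}) gives the same elliptic half-period when it is integrated over $[-1,-\sqrt{2E}]$. That integral is $-\partial_Ed_E(0)$. Since $d_0(0)=S/2$ and $d_{1/2}(0)=0$, we obtain
\begin{equation}\label{half}
d_E(0)=\frac S2-\ell(E),\qquad \ell(E)=\min\Big(L(E),\frac S2\Big),\qquad L(1/2)=\frac S2 .
\end{equation}
This is the half-suppression identity. It says that, in the exponent, excitation to a level below the barrier top costs exactly what is gained by tunneling from that level.

\section{Effective model for the kicked system}\label{sec:eff}

A time-dependent dilation of the Lewis--Riesenfeld type \cite{Lewis} removes the kicks exactly. Let $\rho=1+\lambda b$, where $b$ has period $\theta$ and equals $t^2-\theta t+\theta^2/6$ on $[0,\theta]$. Write the wave function as
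\begin{equation}\label{lens}
\rho^{-1/2}\exp\Big(\frac{i\dot\rho\,x^2}{2h\rho}\Big)\,\Phi(x/\rho,t).
\end{equation}
At a kick, $\dot\rho/2\rho$ jumps by $-\lambda\theta/(1+\lambda\theta^2/6)$. This reproduces the phase of the kick, so $\Phi$ is continuous in $t$. Between kicks $\ddot\rho=2\lambda$, and substitution gives
\begin{equation}
ih\,\partial_t\Phi=\Big[-\frac{h^2}{2\rho^2}\partial_x^2+\frac{\rho^4x^4}{2}-\big(\rho^2+\lambda\rho(\rho-1)\big)x^2+\frac12\Big]\Phi=[H+W(t)]\Phi .
\end{equation}
The perturbation has the form
\begin{equation}
W=q_0(t)H+q_1(t)+q_2(t)Y+q_3(t)Y^2 .
\end{equation}
Each $q_i$ is a power series in $\lambda b(t)$ without constant term. The function $b$ is even and has zero mean, and the moduli of its Fourier coefficients sum to $\theta^2/6$. For complex $|\lambda|\le6$ and small $\mu$, the Fourier coefficients of $q_i$ are therefore analytic in $\lambda$ and obey
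\begin{equation}\label{q}
\hat q_{i,k}=\hat q_{i,-k},\qquad \sum_k|\hat q_{i,k}|\le C\mu,\qquad |\hat q_{i,0}|\le C\mu^2 .
\end{equation}
The last bound is the reason for the choice (\ref{a}).

\section{Localization in energy}\label{sec:landau}

Fix $M\ge3$ and define $E_*$ by $L(E_*)=M+1$. Let $P$ be the spectral projection of $H$ on $[0,E_*]$. Given $0<\delta\le1/2$, choose a smooth function $w$ with $w(0)=0$, with $w'$ compactly supported in $(0,E_*)$, and with
\begin{equation}
0\le w'<\tau,\qquad L-\delta\le w\le L\quad\text{on }[0,E_*].
\end{equation}
Put $G=e^{w(H)/h}$. We show that $Y$ and $Y^2$ stay bounded on the range of $P$ after conjugation by $G$. The argument treats low Bohr frequencies classically and high ones through the Heisenberg equation, as in proofs of analytic regularity for nonlinear equations.

Let $\mathcal DA=[H,A]/h$. It multiplies the matrix element $A_{nm}$ by $\omega=(E_n-E_m)/h$. Direct computation gives the exact equation
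\begin{equation}\label{heis}
\mathcal D^2Y=6Y^2+4Y-4H .
\end{equation}
For $0\le s\le1$ set
\[
Z=G^sYG^{-s}-Y,\qquad \Lambda=(1+H)^{1/2},\qquad \mathcal N(s)=\|\Lambda Z\Lambda\| .
\]
We have $(1-P)Z(1-P)=0$, so $Z$ has finite rank. Thus $\mathcal N$ is finite and continuous, and $\mathcal N(0)=0$. By (\ref{heis}) and $\|Y\Lambda^{-1}\|\le\sqrt2$,
\begin{equation}\label{R}
\mathcal D^2Z=R:=6(YZ+ZY+Z^2)+4Z,\qquad \|R\|\le C(\mathcal N+\mathcal N^2).
\end{equation}
Let $Q$ project on $H\le2E_*$. Then $Z=QZQ+(1-Q)ZP+PZ(1-Q)$.

\emph{Distant levels.} Solving (\ref{R}) on the second block gives
\[
(1-Q)ZP=h^2\sum_{j\ge0}(j+1)H^{-j-2}(1-Q)RPH^j .
\]
The series converges geometrically, so this block contributes at most $Ch^2\|R\|$ to $\mathcal N$. The third block is treated in the same way.

\emph{High frequencies.} Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and a large number $N$. With $F(\omega)=(1-\chi(\omega))/\omega^2$,
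\[
QZQ=\chi(\mathcal D/N)QZQ+N^{-2}F(\mathcal D/N)QRQ .
\]
The Fourier transform of $F$ is integrable, and $e^{it\mathcal D}$ preserves the operator norm. Hence the last term has norm at most $CN^{-2}\|R\|$.

\emph{Low frequencies.} Take $f\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,2E_*]$, and put $A_s=\chi(\mathcal D/N)\,f(H)G^sYG^{-s}$. Then $\chi(\mathcal D/N)QZQ=Q(A_s-A_0)Q$. Comparison of matrix elements shows that
\[
A_s=\int K_h(H,t)f(H)\,e^{it\mathcal D}Y\,dt,\qquad
K_h(E,t)=\int\chi(\omega/N)\,e^{s[w(E)-w(E-h\omega)]/h-i\omega t}\,\frac{d\omega}{2\pi}.
\]
Let $K$ be the entire function $K(t)=\int\chi(\omega/N)e^{-i\omega t}d\omega/2\pi$. Two integrations by parts give
\[
|K_h(E,t)-K(t+isw'(E))|\le C_Nh/(1+t^2).
\]

We now use Egorov's theorem and the functional calculus \cite{Robert,Zworski}. For bounded $t$ and a smooth compactly supported $\tilde f$, the operator $\tilde f(H)e^{it\mathcal D}Y$ differs by $O(h)$ in norm from the quantization of $\tilde f(E)Y_{\rm cl}(t)$. Here $Y_{\rm cl}(t)$ is the classical orbit, regarded as a function of its initial point. The norm of the quantization of a fixed compactly supported symbol is at most $C$ times its supremum, plus $o(1)$. Large $|t|$ contribute arbitrarily little, since $\|f(H)e^{it\mathcal D}Y\|=\|f(H)Y\|\le C$. So for fixed $N$ and small $h$, uniformly in $s$, $\|A_s\|$ is at most $1$ plus a constant times the supremum of the modulus of
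\[
f(E)\int K(t+isw'(E))\,Y_{\rm cl}(t)\,dt=f(E)\int K(t)\,Y_{\rm cl}(t-isw'(E))\,dt .
\]
The contour shift is allowed because $w'<\tau$. The real flow stays in a compact set, and solutions depend continuously on their initial points. Hence $Y_{\rm cl}$ is uniformly bounded on the strips involved. Also $\int|K|\,dt$ does not depend on $N$. Therefore $\|A_s\|\le C$ with $C$ independent of $N$, once $h<h_0(N)$.

Adding the three estimates, we find
\[
\mathcal N\le C_1+C_2(N^{-2}+h^2)(\mathcal N+\mathcal N^2),
\]
with $C_1$ and $C_2$ independent of $N$. Fix $N$ so large that, for small $h$, the value $\mathcal N=2C_1$ violates this inequality. By continuity $\mathcal N(1)<2C_1$. Since $GY^2G^{-1}=(Y+Z)^2$ at $s=1$, we arrive at the Landau bound: for small $h$,
\begin{equation}\label{landau}
\|GYu\|+\|GY^2u\|\le C_\delta\|Gu\|\qquad\text{whenever }u=Pu .
\end{equation}

\section{Ground doublet and its tunneling exponent}\label{sec:exp}

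For $0<\kappa\le1/2$ put $g=\kappa h\min(1,\Omega)$. We call $\Omega$ \emph{nonresonant} if, in both parity sectors,
\begin{equation}\label{NR}
|E_n-E_0-k\Omega|\ge g\qquad\text{for all }k\in\mathbb Z\text{ and all }n\ge1\text{ with }E_n\le E_* .
\end{equation}
This condition does not involve $\lambda$. In an octave $[\Omega_0,2\Omega_0]$, a pair $(n,k)$ removes a length of at most $C\kappa h\min(1,\Omega_0)/k$. For a given $n$ the relevant $k$ are positive and lie within a factor $6$ of one another. There are $O(1/h)$ values of $n$. So at most a fraction $C\kappa$ of each octave is resonant, and no $\Omega>E_*+1$ is.

Assume (\ref{NR}). As usual in Floquet theory \cite{Shirley}, we put $\Phi=e^{-i\eta t/h}\sum_k\psi_ke^{ik\Omega t/h}$. We look for $\psi_k=P\psi_k$ of a given parity such that
\begin{equation}\label{floq}
(H+k\Omega-\eta)\psi_k+(W\psi)_k=e_k,\qquad e_k=(1-P)(W\psi)_k,
\end{equation}
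where $(W\psi)_k=\sum_l\hat W_{k-l}\psi_l$. We use the norm $\sum_k\|G\psi_k\|$. By (\ref{q}) and (\ref{landau}), $W$ is bounded by $C_\delta\mu$ in this norm.

Write $\psi_k=\delta_{k0}\phi+\xi_k$ with $\xi_0\perp\phi$. Then (\ref{floq}) is equivalent to
\[
\eta-E_0=\langle\phi,(W\psi)_0\rangle,\qquad \xi=-\mathcal R\,[PW\psi-(\eta-E_0)\xi].
\]
Here $\mathcal R$ is the inverse of $H+k\Omega-E_0$, set to zero on the vector $\delta_{k0}\phi$. It commutes with $G$ and has norm at most $1/g$. If $\mu/g$ is below a small constant depending on $\delta$, the equation for $\xi$ is a contraction. Its solution is analytic in $\lambda$ and has norm at most $C_\delta\mu/g\le1/20$. For small $h$ we have $G\phi=\phi$, and hence
\begin{equation}\label{loc}
\sum_k\|G\psi_k\|\le2,\qquad \sum_k\|e_k\|\le Ce^{-w(E_*)/h}\le h\,e^{-(M+1/4)/h}.
\end{equation}

For real $\lambda$ the projected problem is Hermitian, so $\eta^\pm$ are real. Let $\Psi^\pm$ be the normalized wave functions (\ref{lens}) at $t=\theta/2$, with the phase $e^{-i\eta t/h}$ removed. By (ii) they are within $O(\mu/g)$ of $\phi^\pm$. Duhamel's formula and (\ref{loc}) give
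\begin{equation}\label{doublet}
\|U^n\Psi^\pm-e^{-in\theta\eta^\pm/h}\Psi^\pm\|\le|n|\,\theta\,e^{-M/h}\qquad\text{for all }n\in\mathbb Z .
\end{equation}
This is what we mean by the ground doublet, and we put $\Delta\eta=\eta^--\eta^+$. The probability of passing from $(\Psi^+-\Psi^-)/\sqrt2$ to $(\Psi^++\Psi^-)/\sqrt2$ in $n$ kicks is
\[
\sin^2(n\theta\Delta\eta/2h)+O(n\theta e^{-M/h}).
\]
Any exact eigenvector of $U$ whose overlap with $\Psi^\pm$ is of order one has quasienergy $\eta^\pm+O(e^{-M/h})$ modulo $\Omega$. The number $M$ can be as large as we wish.

To find $\Delta\eta$ we use Herring's method \cite{Herring} with the bilinear form $(\psi,\psi')=\sum_k\int_0^\infty\psi_k\psi'_k\,dx$. By the first relation in (\ref{q}), the operator in (\ref{floq}) is symmetric in this form, apart from boundary terms at $x=0$. This holds for complex $\lambda$ too. Integration by parts gives
\begin{equation}\label{herring}
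\Delta\eta\,(\psi^+,\psi^-)=\frac{h^2}{2}\sum_{k,l}(\delta_{kl}+\hat q_{0,k-l})\,\psi_k^+(0)\,\partial_x\psi_l^-(0)+O(e^{-M/h}).
\end{equation}
By (ii), $|(\psi^+,\psi^-)|\ge1/4$. Expand $\psi_k$ in the $\phi_n$ and use (\ref{agmon}), (\ref{half}), (\ref{loc}) and $\ell-w\le\delta$:
\[
\sum_k\big(|\psi_k(0)|+|h\psi_k'(0)|\big)\le2\sum_{E_n\le E_*}e^{(\ell(E_n)-w(E_n)-S/2+o(1))/h}\le e^{-(S/2-\delta-o(1))/h}.
\]
Consequently
\begin{equation}\label{upper}
|\Delta\eta|\le e^{-(S-3\delta)/h}.
\end{equation}

A lower bound follows from analyticity. Suppose $\lambda_0\le1$ and $\lambda_0\theta^2/g$ is small. Then $\mathcal F(\lambda)=\Delta\eta/\Delta E$ is analytic for $|\lambda|\le6\lambda_0$. It satisfies $\mathcal F(0)=1$ and, by (\ref{upper}), $\ln|\mathcal F|\le4\delta/h$.

Cartan's estimate \cite[Ch.~I, Theorem 11]{Levin} applies to a function analytic for $|\lambda|\le2e\lambda_0$ with $\mathcal F(0)=1$, and to any $0<\gamma\le3e/2$. It states that
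\[
\ln|\mathcal F(\lambda)|\ge-\Big(2+\ln\frac{3e}{2\gamma}\Big)\ln\max|\mathcal F|
\]
for $|\lambda|\le\lambda_0$, outside discs whose radii sum to at most $4\gamma\lambda_0$. Given $\delta_0\le1$, we take $\gamma=\delta_0/8$ and then $\delta$ so small that $4\delta(2+\ln(12e/\delta_0))<\delta_0/2$. This proves the first result.

\begin{theorem}\label{th:exp}
For every $M\ge3$ and $0<\delta_0\le1$ there are $c,h_0>0$ with the following property. Let $h<h_0$, let $\Omega>0$ be nonresonant, and let $0<\lambda_0\le1$ satisfy
\begin{equation}\label{small}
\lambda_0\theta^2\le c\,\kappa h\min(1,\Omega).
\end{equation}
Then for every $\lambda\in[-\lambda_0,\lambda_0]$ the doublet (\ref{doublet}) exists and $|\Delta\eta|\le e^{-(S-\delta_0)/h}$. Outside a set of $\lambda$ of measure at most $\delta_0\lambda_0$, also $|\Delta\eta|\ge e^{-(S+\delta_0)/h}$.
\end{theorem}

At fixed $\lambda_0$, condition (\ref{small}) allows periods up to order $h^{2/3}$. Then about $h^{-1/3}$ drive quanta are needed to reach the barrier top. At a fixed period it allows kicks of order $h^2$. Throughout this range, for most parameters, transitions through excited levels do not alter the instanton exponent of the well (\ref{a}).

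\section{Ground doublet quasienergy splitting formula}\label{sec:formula}

Now let $\Omega\ge\Omega_1>1/2$, so that one quantum exceeds the barrier height. Let $\lambda\in[-1,1]$, and keep (\ref{NR}) and the smallness of $\mu/g$. Note that $\mu\le(4\pi h)^2$. We will estimate $\psi$ under the barrier relative to $\phi$.

Fix numbers $1/2<E_a<r<\min(\Omega_1,1)$ and put $J=\lfloor\delta_1/h\rfloor$. The small constant $\delta_1$ is chosen first and $\delta$ afterwards. The symbol $\sigma$ stands for any quantity $O(e^{-c/h})$. On $I=[0,x_1]$ the ground state $\phi$ is convex and nondecreasing. For a smooth $v$ with the parity of $\phi$ define
\begin{equation}
|v|_j=\sup_I\frac{|H^jv|}{\phi},\qquad \|v\|_*=\max_{0\le j\le J}r^{-j}|v|_j .
\end{equation}

\emph{Estimates under the barrier.} On $I$ we have $h^2\phi''\le\phi$. By Sturm comparison, $h\phi'/\phi\le\coth(x/h)$ in the odd sector and $h\phi'/\phi\le1$ in the even one. For fixed $\beta>0$ put $z=\sqrt{2V+\beta}$. The function $u=z\phi+h\phi'$ obeys $hu'\le(z+C_\beta h)u$. Integrate from $x$ to $x_1$, use (ii), and let $\beta$ be arbitrarily small. This gives
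\[
\phi(x)\ge e^{-(d_0(x)+o(1))/h},
\]
with an extra factor $\min(1,x/h)$ in the odd sector. For an odd $v$ this factor is compensated by $|v(x)|\le x\sup_{[0,x]}|v'|$.

Moreover $d_0(x)-d_E(x)\le d_0(0)-d_E(0)=\ell(E)$. Together with (\ref{agmon}) and the Sobolev inequality, this yields
\begin{equation}\label{ratio}
|\phi_n|_0\le e^{(\ell(E_n)+o(1))/h}\quad(E_n\le E_*),\qquad |v|_0\le e^{(S/2+o(1))/h}\|(1+H)v\| .
\end{equation}

On an interval of length $h$, $\sup|hv'|\le2\sup|v|+\sup|h^2v''|$, and $h^2v''=2(V-H)v$. For $x\ge h$ use the interval $[x-h,x]$. For $x<h$ use $[0,h]$ together with $x\phi(h)\le Ch\phi(x)$, which follows from the Sturm bounds. We get
\begin{equation}\label{deriv}
x\,|hv'(x)|\le C(|v|_0+|v|_1)\,\phi(x)\qquad(x\in I).
\end{equation}

\emph{Multiplication by $Y$.} We have $H^jY=\sum_i\binom ji h^i(\mathcal D^iY)H^{j-i}$. We can write $\mathcal D^iY=\sum_l(\alpha_{il}(x)+\beta_{il}(x)h\partial_x)H^l$. The polynomials $\alpha_i=\sum_l\alpha_{il}E^l$ and $\beta_i=\sum_l\beta_{il}E^l$ start from $\alpha_0=Y$, $\beta_0=0$ and obey
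\[
\alpha_{i+1}=-\tfrac h2\alpha_i''-2(V-E)\beta_i'-V'\beta_i,\qquad \beta_{i+1}=-\tfrac h2\beta_i''-\alpha_i' .
\]
Give $x$ the weight $1$ and $E$ the weight $4$. By induction, $\alpha_i$ is even in $x$ and has degree at most $i+2$, while $\beta_i$ is odd and has degree at most $i$. For $i\le3/h$, each step multiplies the sum of the moduli of the coefficients by at most $C(i+1)$. So this sum is at most $C^{i+1}i!$.

We apply (\ref{deriv}) to the terms with $\beta_i$. By the degree bounds, only $|v|_0,\dots,|v|_j$ enter the estimate of $|Yv|_j$. Hence, for small $\delta_1$,
\begin{equation}\label{Ybound}
\|Yv\|_*\le C\sum_i(CJh)^i\|v\|_*\le C\|v\|_* .
\end{equation}
The same recursion can be started from $Y^2$. With the decay at infinity in (iii), it also gives the global bound
\begin{equation}\label{global}
\|H^jY\phi_n\|+\|H^jY^2\phi_n\|\le C^{j+1}\qquad(j\le3/h,\ E_n\le E_*).
\end{equation}
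The constants here do not depend on $\delta$.

\emph{Exponentially small terms.} Use $\|H^je_k\|^2\le\|e_k\|\,\|H^{2j}e_k\|$ with (\ref{loc}), (\ref{ratio}) and (\ref{global}). This gives
\begin{equation}\label{esmall}
\sum_k\|e_k\|_*\le C^Je^{(S-M+o(1))/2h}=\sigma
\end{equation}
for small $\delta_1$.

Next, $\|Hv\|_*\le r\|v\|_*+r^{-J}|v|_{J+1}$. To bound the last term for $v=\psi_k$, expand in the $\phi_n$ and split the sum at $E_a$. By (\ref{loc}) and (\ref{ratio}),
\begin{equation}\label{end}
\sum_kr^{-J}|\psi_k|_{J+1}\le e^{(\delta+o(1))/h}\Big[\Big(\frac{E_a}{r}\Big)^J+\Big(\frac{E_*}{r}\Big)^Je^{-(L(E_a)-S/2)/h}\Big].
\end{equation}
This is where the barrier height enters. Since $E_a>1/2$, the identity (\ref{half}) gives $L(E_a)>S/2$. For small $\delta_1$ both terms in the bracket are exponentially small. We then choose $\delta$ so small that the whole right side of (\ref{end}) is $\sigma$.

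\emph{Estimates in $L^2$.} For $k\ne0$, the operator $H+k\Omega-\eta$ has a bounded inverse on $H\le E_a$. The part of $\psi$ above $E_a$ is $\sigma$ by (\ref{loc}). Thus $\sum_{k\ne0}\|\psi_k\|\le C\mu+\sigma$. By (\ref{q}), $\|(W\psi)_0\|\le C\mu^2+\sigma$. With the gap $E_1-E_0\ge h$ we obtain
\begin{equation}\label{L2}
|\eta-E_0|\le C\mu^2+\sigma,\qquad \|\psi_0-\phi\|\le C\mu^2/h+\sigma .
\end{equation}

\emph{Estimates relative to $\phi$.} Put $X_0=\|\psi_0\|_*$ and $X_1=\sum_{k\ne0}\|\psi_k\|_*$. Both are finite, because $P$ has finite rank. Sum (\ref{floq}) over $k\ne0$ and use (\ref{Ybound}), (\ref{esmall}) and (\ref{end}):
\[
(\Omega-r-|\eta|)X_1\le C\mu(X_0+X_1)+\sigma .
\]
Hence $X_1\le C\mu X_0+\sigma$. The equation for $k=0$ is then $(H-E_0)\psi_0=y$, where
\[
y=(\eta-E_0)\psi_0-(W\psi)_0+e_0,\qquad \|y\|_*\le(C\mu^2+\sigma)(X_0+1).
\]
For $1\le j\le J$ it gives $r^{-j}|\psi_0|_j\le(E_0X_0+\|y\|_*)/r$.

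For $j=0$, note that the Wronskian of $\psi_0$ and $\phi$ vanishes at $x=0$. Since $\phi$ is nondecreasing on $I$,
\[
\Big|\Big(\frac{\psi_0}{\phi}\Big)'(x)\Big|=\frac{2}{h^2\phi(x)^2}\Big|\int_0^x\phi\,y\,dx'\Big|\le\frac{2|y|_0}{h^2}.
\]
At $x_1$, fact (ii), the bound (\ref{L2}) and the Sobolev inequality give $|\psi_0/\phi-1|\le C\mu^2h^{-5/4}+\sigma$. Because $\mu^2/h^2=O(h^2)$, these bounds imply $X_0\le2+o(1)(X_0+1)$. So $X_0\le3$, and
\begin{equation}\label{final}
\sup_I\Big|\frac{\psi_0}{\phi}-1\Big|\le\frac{C\mu^2}{h^2}+\sigma,\qquad \sum_{k\ne0}\sup_I\frac{|\psi_k|}{\phi}\le C\mu+\sigma .
\end{equation}

We insert (\ref{final}) into (\ref{herring}). Apart from the term $\psi_0^+(0)\partial_x\psi_0^-(0)$, the double sum has relative size $O(\mu^2)+\sigma$. By the $L^2$ estimates, $(\psi^+,\psi^-)=\int_0^\infty\phi^+\phi^-dx+O(\mu^2/h)+\sigma$. Finally we divide by the exact static identity
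\[
\Delta E\int_0^\infty\phi^+\phi^-dx=\frac{h^2}{2}\phi^+(0)\,\partial_x\phi^-(0).
\]
The remainder $e^{-M/h}$ is exponentially smaller than $\Delta E$. This proves the second result.

\begin{theorem}\label{th:pref}
For every $\Omega_1>1/2$ and $M\ge3$ there are $c,C,h_0>0$ with the following property. Let $h<h_0$ and $|\lambda|\le1$, let $\Omega\ge\Omega_1$ be nonresonant, and let $\mu\le cg$. Then the doublet (\ref{doublet}) satisfies
\begin{equation}
\Big|\frac{\Delta\eta}{\Delta E}-1\Big|\le C\Big(\frac{\lambda^2\theta^4}{h^2}+e^{-c/h}\Big)=O(h^2).
\end{equation}
\end{theorem}

The condition $\mu\le cg$ holds with $\kappa$ of order $h$. So only a fraction $O(h)$ of each octave of frequencies is excluded, and no value of $\lambda$ is.

We combine Theorem~\ref{th:pref} with the static two-loop expansion \cite{ZJ,WS} and return to physical units. For nonresonant $\nu$ with $\hbar\nu/B$ bounded below by a constant greater than $1$,
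\begin{equation}\label{formula}
\boxed{\;\Delta\eta=4\hbar\sqrt{\frac am}\,\sqrt{\frac{6\mathcal S}{\pi}}\,
\exp\Big(-\mathcal S-\frac{71}{72\,\mathcal S}\Big)\big[1+O(\mathcal S^{-2})\big],\qquad
\mathcal S=\frac{2\sqrt{m}\,a^{3/2}}{3\hbar a_0}\;}
\end{equation}
with $a$ given by (\ref{a}).

\section{Comparison with the chaotic instanton formula}\label{sec:comp}

Expansion of (\ref{a}) gives $a=a_2-\epsilon\nu/2\pi-\epsilon^2/6m+\dots$. The first correction is the averaged kick used in Ref.~\cite{KKP}. The second also follows formally, after a dilation, from higher terms of the effective Hamiltonian that were written down and then dropped there. At fixed $\lambda$ and $\Omega$ it changes $\mathcal S$ by an amount of order $h$. It is thus as important as the two-loop term, and it is larger than the error in (\ref{formula}).

Let $\Delta E_0$ be the splitting without kicks. As $\hbar\to0$ and $T\to0$ at fixed $\epsilon\nu$, under the conditions of either theorem and outside the exceptional sets,
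\begin{equation}
\hbar\ln\frac{|\Delta\eta|}{\Delta E_0}\to\frac{2\sqrt m}{3a_0}\Big[a_2^{3/2}-\Big(a_2-\frac{\epsilon\nu}{2\pi}\Big)^{3/2}\Big]
=4\,\frac{\sqrt{ma_2}}{8\pi a_0}\,\epsilon\nu+O\big((\epsilon\nu)^2\big).
\end{equation}
Reference~\cite{KKP} has only the linear term, with $(1+18\ln2)/6\approx2.25$ in place of $4$. It predicts the enhancement of tunneling correctly, but its exponent is not the semiclassical one.

That paper reports numerical agreement with its formula. For $m=\hbar=1$, $a_0=1/128$, $a_2=1/4$, $\nu=4$ and $\epsilon=0.03$ it finds that tunneling is twice as fast. There $B\approx1.7<\hbar\nu$, and (\ref{formula}) gives a factor of about $3.0$. So does the static two-loop formula for the averaged potential. We have made no numerical calculations and cannot explain this difference. Our constants are not explicit, so the theorems alone do not decide a single point at $h\approx0.14$.

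\section{Conclusions}

An exact dilation turns the kicked double well into a static well with a small continuous perturbation. The Landau bound (\ref{landau}) and the half-suppression identity (\ref{half}) then control every transition through excited levels. For most parameters in the range (\ref{small}), the tunneling exponent is that of the static well (\ref{a}). When the drive quantum exceeds the barrier height, the whole two-loop formula (\ref{formula}) holds.

Three questions remain open. We have not proved that the condition $\hbar\nu>B$ is necessary for the prefactor. The limit $\hbar\to0$ with both $\epsilon$ and $T$ fixed lies outside (\ref{small}). Finally, the doublet is constructed with accuracy $e^{-M/h}$ for arbitrary $M$. This determines the dynamics over exponentially many tunneling periods, but it does not show that $U$ has point spectrum.

\end{document}
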